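\documentclass[12pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Xf}{X_{\rm free}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Non-Hermitian Rank-One Random Series: Circular Law and Brown Measure Using New Determinant Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper analyzes the eigenvalues of the $n\times n$ matrix $X=A+\sum_{k\le N}\xi_kB_k$, where the $B_k$ are deterministic matrices of rank one and the $\xi_k$ are independent continuous random variables. The entries of $X$ may all be mutually dependent, and their covariance may be singular. We first show that the mean squared determinant is never smaller than its counterpart in free probability. We then show that the typical determinant has the same exponential order, provided that the covariance norm is polylogarithmically small and the free model has a bounded singular value density at zero. Based on this, we prove the circular law for all isotropic series with such a covariance norm, whatever the directions of the $B_k$. For flat series with an arbitrary mean, the eigenvalue distribution is close to the Brown measure of the free model. We also obtain the mutual information of the corresponding multipath MIMO channels, with an error bound that is uniform in the signal to noise ratio.
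\end{abstract}

\section{Introduction}

Many random matrices in applications are series $A+\sum_k\xi_kB_k$ with deterministic matrix coefficients and independent scalar weights. Their singular values are now well understood. It was shown in \cite{BBvH} that when the covariance of the entries has small norm, the spectrum of a Hermitian Gaussian series is close to that of a free model, in which the weights are replaced by freely independent operators. This principle is known as \emph{intrinsic freeness}. It requires no independence between entries and no preferred basis.

In this paper we ask whether the same principle governs the \emph{eigenvalues} of non-Hermitian series. The basic case is the circular law. For independent and identically distributed entries, this was proved in its final form in \cite{TaoVu}. Variance profiles satisfying an irreducibility condition were treated in \cite{CHNR}, and band matrices in \cite{JJLO,Tikhomirov,Han24,Han26}. In \cite{HanSong}, circular and elliptic laws were obtained for doubly stochastic profiles whose largest entry tends to zero. These results, however, concern independent entries or independent transposed pairs. In \cite{AltKruger}, correlated entries were allowed, for dense matrices with decaying correlations and a nondegeneracy condition on individual entries. Convergence to the Brown measure is known much more generally after adding a small Ginibre matrix \cite{Sniady}, but this does not determine the eigenvalues of the unperturbed matrix.

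The main difficulty is to bound $\log|\det(X-z)|$ from below. The usual arguments condition on all rows but one, and use the randomness left in that row. For a general series there may be none, since the other rows can determine every weight.

We resolve this difficulty for series whose coefficients have \emph{rank one}. This class contains matrices with independent entries, sums of such matrices written in unrelated bases, multipath channel matrices with arbitrary array responses, and random Gabor multipliers. We prove the circular law for every isotropic series in this class whose covariance norm is at most a negative power of $\log N$. No geometric or mixing condition is placed on the coefficients. We also identify the eigenvalue distribution of flat series with an arbitrary mean. To our knowledge, these results are new even for Gaussian weights. We do not settle the question for coefficients of higher rank, where our determinant bounds can fail (see Section~\ref{sec:examples}).

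The proof compares $\log|\det|^2$ with $\log\E|\det|^2$. Such a comparison underlies Barvinok's permanent estimator \cite{Barvinok}. It is also the strategy of \cite{HanSong}, which is the closest earlier work. We bound the second moment from below by applying the capacity argument for stable polynomials of \cite{Gurvits,AOG,SV} at the solution of the matrix Dyson equation. We then reveal the weights one at a time in random order. The loss at each step is bounded in terms of the loss already incurred, and this recursion takes the place of a least singular value estimate.

\section{System Model}\label{sec:model}

Consider the $n\times n$ matrix
\begin{equation}\label{model}
X=A+\sum_{k=1}^N\xi_kB_k,\qquad B_k=u_kw_k^\dagger,
\end{equation}
where $A$ and the nonzero vectors $u_k,w_k\in\mathbb C^n$ are deterministic. The weights $\xi_k$ are independent, and may be real or complex. For a fixed $K\ge1$ we assume that
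\begin{equation}\label{weights}
\E\xi_k=0,\quad \E|\xi_k|^2=1,\quad \E|\xi_k|^3\le K,\quad
\Pr(|\xi_k-\zeta|\le r)\le Kr
\end{equation}
for all $\zeta\in\mathbb C$ and $r>0$. The last condition holds for a bounded density on $\mathbb R$ or on $\mathbb C$. We also assume that
\begin{equation}\label{power}
\Big\|\sum_kB_kB_k^\dagger\Big\|\le K,\qquad
\Big\|\sum_kB_k^\dagger B_k\Big\|\le K .
\end{equation}
With $\|\cdot\|_F$ denoting the Frobenius norm, define
\begin{equation}\label{vdef}
v=\max\Big\{\Big\|\sum_k\gamma_kB_k\Big\|_F:\ \sum_k|\gamma_k|^2=1\Big\}.
\end{equation}
Then $v^2$ is the norm of the $n^2\times n^2$ covariance matrix of the entries of $X$, which is the small parameter of \cite{BBvH}. We assume throughout that $v\le1$.

Let $c_1,\ldots,c_N$ be free standard circular elements in a von Neumann algebra with trace $\tau$. The free model is
\[
\Xf=A\otimes1+\sum_kB_k\otimes c_k .
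\]
For $z\in\mathbb C$ and $t\ge0$, we define
\begin{align}
\Psi_t(Y)&=\log\det(YY^\dagger+t^2I),\\
Z_z(t)&=\E\exp\Psi_t(X-z),\\
\F_z(t)&=(\Tr\otimes\tau)\log\big((\Xf-z)(\Xf-z)^\dagger+t^2\big),
\end{align}
where $\F_z(0)$ is the decreasing limit as $t\to0$. The function $z\mapsto\F_z(0)/(2n)$ is the logarithmic potential $\int\log|z-\zeta|\,{\rm d}\nu(\zeta)$ of a probability measure $\nu$, called the \emph{Brown measure} of $\Xf$ (see \cite{HaagerupLarsen}). In the same way, $\Psi_0(X-z)/(2n)$ is the potential of the empirical eigenvalue distribution $\mu_X$.

We call the model \emph{$\Lambda$-regular at $z$} if
\begin{equation}\label{regular}
\F_z'(t)\le\Lambda n,\qquad 0<t\le1 .
\end{equation}
This is a deterministic condition on the small singular values of $\Xf-z$. We will verify it for two classes. The model is \emph{isotropic} if
\begin{equation}\label{iso}
A=0,\qquad\sum_kB_kB_k^\dagger=\sum_kB_k^\dagger B_k=I .
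\end{equation}
It is \emph{$\kappa$-flat}, with $A$ arbitrary, if
\begin{equation}\label{flat}
\sum_k|x^\dagger B_ky|^2\ge\frac{\kappa}{n}\qquad\text{for all unit vectors }x,y .
\end{equation}
Note that (\ref{flat}) tests the covariance on rank-one matrices only.

\section{New Determinant Bounds for Rank-One Series}\label{sec:bounds}

\subsection{New Bounds on the Expected Determinant}

In this subsection we compare $Z_z$ with the free model. The proofs for this section are collected in the appendices.

\begin{theorem}\label{thm:annealed}
For every $z\in\mathbb C$ and $t>0$,
\begin{equation}\label{annealed}
\F_z(t)\le\log Z_z(t)\le\F_z(t)+Knv^2\big(t^{-2}+t^{-4}\big).
\end{equation}
The lower bound also holds for $t=0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:annealed}.
\end{IEEEproof}

The lower bound has no error term, which is why it persists at $t=0$. Its proof uses only that the coefficients have rank one and that the weights are independent, centered and of unit variance.

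\subsection{New Bounds on the Typical Determinant}

We now present the main estimate.

\begin{theorem}\label{thm:quenched}
There are constants $c,C>0$, depending only on $K$, such that if the model is $\Lambda$-regular at $z$, then
\begin{equation}\label{quenched}
\sup_{t\ge0}\ \frac1n\,\E\big|\Psi_t(X-z)-\F_z(t)\big|\le\mathcal E,
\end{equation}
where
\begin{equation}\label{error}
\mathcal E=C(1+\Lambda)\,v^{c}\log^{C}(N+2)+\frac2n .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:quenched}.
\end{IEEEproof}

The next result supplies the regularity hypothesis.

\begin{theorem}\label{thm:regular}
A $\kappa$-flat model is $(2/\sqrt\kappa)$-regular at every $z$. An isotropic model is $2$-regular at every $z$, and its free model has the $*$-distribution of a standard circular element.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:regular}.
\end{IEEEproof}

\section{Eigenvalue and Mutual Information Analysis}\label{sec:application}

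\subsection{Eigenvalue Distribution}

We first apply Theorems~\ref{thm:quenched} and~\ref{thm:regular} with $t=0$.

\begin{theorem}\label{thm:esd}
Suppose that the model is isotropic or $\kappa$-flat, and put $\Lambda=2$ or $\Lambda=2/\sqrt\kappa$ respectively. For every smooth compactly supported function $\varphi$ on $\mathbb C$,
\begin{equation}\label{esd}
\E\Big|\int\varphi\,{\rm d}\mu_X-\int\varphi\,{\rm d}\nu\Big|
\le\frac{\|\nabla^2\varphi\|_{L^1}}{4\pi}\,\mathcal E ,
\end{equation}
where $\nabla^2$ is the Laplacian. In particular, there is a constant $C_*$, depending only on $K$, with the following property. For every sequence of isotropic models with $n\to\infty$ and
\begin{equation}\label{threshold}
v\le(\log N)^{-C_*},
\end{equation}
the measure $\mu_X$ converges weakly in probability to the uniform distribution on the unit disc.
\end{theorem}
\begin{IEEEproof}
Since $\nabla^2\log|z|=2\pi\delta_0$, we have
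\[
\int\varphi\,{\rm d}(\mu_X-\nu)=\frac1{4\pi n}\int_{\mathbb C}\nabla^2\varphi(z)\,\big[\Psi_0(X-z)-\F_z(0)\big]\,{\rm d}^2z .
\]
Now (\ref{esd}) follows from (\ref{quenched}). In the isotropic case $\nu$ is the Brown measure of a circular element, which is uniform on the unit disc \cite{HaagerupLarsen}. Also, (\ref{iso}) forces $N\ge n$. Hence $\mathcal E\to0$ under (\ref{threshold}) with $C_*=(C+1)/c$.
\end{IEEEproof}

\subsection{Mutual Information}

Equation (\ref{model}) also describes a multipath MIMO channel with $n$ antennas at each end. Here $A$ is the line-of-sight component, $\xi_k$ is the gain of the $k$th path, and $u_k$ and $w_k$ are its receive and transmit array responses. With white Gaussian input and signal to noise ratio $\rho$, the mutual information is
\[
\mathcal I(\rho)=\log\det(I+\rho XX^\dagger)=n\log\rho+\Psi_{1/\sqrt\rho}(X).
\]
For isotropic or flat channels, Theorem~\ref{thm:quenched} at $z=0$ gives
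\begin{equation}
\sup_{\rho>0}\ \frac1n\,\E\big|\mathcal I(\rho)-n\log\rho-\F_0(1/\sqrt\rho)\big|\le\mathcal E .
\end{equation}
When $\mathcal E\to0$, the large-system approximation is therefore accurate however quickly $\rho$ grows with $n$. It can be evaluated from (\ref{dyson}) and (\ref{energy}) below. In the isotropic case $\F_0(0)=-n$, so that under (\ref{threshold}) we have $n^{-1}\log\det XX^\dagger\to-1$ in mean. The high-SNR power offset is thus asymptotically that of the i.i.d.\ Rayleigh channel.

\section{Examples}\label{sec:examples}

We first consider independent entries with a doubly stochastic variance profile $S$. The coefficients are $\sqrt{S_{ij}}\,e_ie_j^\dagger$, the model is isotropic, and $v^2=\max S_{ij}$. Theorem~\ref{thm:esd} gives the circular law at polylogarithmic bandwidth. In this special case the sparsity condition of \cite{HanSong} is weaker than ours.

Next let $X_1,\ldots,X_L$ be independent matrices of this type, with all variances at most $s$, and put
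\[
X=L^{-1/2}\sum_{l=1}^LU_lX_lV_l
\]
for arbitrary deterministic unitary matrices $U_l,V_l$. This model is isotropic, with $N\le Ln^2$. Its covariance is an average of $L$ covariances of norm at most $s$, so $v^2\le s$. The circular law holds when $s\le(\log(Ln^2))^{-2C_*}$, for every choice of the unitary matrices.

We now consider Gabor multipliers. Let $\pi(\lambda)$, $\lambda\in\mathbb Z_n^2$, be the time-frequency shifts on $\mathbb C^n$. For unit windows $u$ and $w$, put
\[
X=n^{-1/2}\sum_\lambda\xi_\lambda\,\pi(\lambda)uw^\dagger\pi(\lambda)^\dagger .
\]
The model is isotropic because $\sum_\lambda\pi(\lambda)Y\pi(\lambda)^\dagger=n(\Tr Y)I$. The shifts form an orthogonal basis of the matrix space, and conjugation by $\pi(\lambda)$ multiplies them by distinct characters of $\lambda$. Expanding $uw^\dagger$ in this basis and using Parseval's identity gives
\[
v=\max_\lambda|u^\dagger\pi(\lambda)w| .
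\]
Hence the circular law holds whenever the cross-ambiguity function of the two windows is bounded by $(2\log n)^{-C_*}$.

Finally we examine the hypotheses. Some smallness of $v$ is necessary, since $B_k=e_ke_k^\dagger$ gives an isotropic diagonal matrix with $v=1$. The rank condition cannot be removed from Theorems~\ref{thm:annealed} and~\ref{thm:quenched}. Indeed, the rank-two coefficients $(e_ie_j^\dagger-e_je_i^\dagger)/\sqrt{n-1}$, $i<j$, satisfy (\ref{iso}) with $v^2=2/(n-1)$. For odd $n$ they give $\det X=0$, whereas $\F_0(0)=-n$. This example concerns the single point $z=0$, and does not rule out a circular law for higher ranks.

\section{Conclusion}

We have extended intrinsic freeness to the eigenvalues of isotropic and flat random series with rank-one coefficients. The results rest on an exact lower bound for the expected determinant, and on a recursion which transfers this bound to the typical determinant. They give the circular law without any independence between entries, and the mutual information of multipath channels uniformly in the signal to noise ratio. It remains open whether the circular law holds for isotropic series of higher rank, and whether (\ref{threshold}) can be relaxed to $v\to0$.

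\appendices
\section{Proof of Theorem \ref{thm:annealed}}\label{app:annealed}

Throughout the appendices, $g_1,\ldots,g_N$ are independent $\mathcal{CN}(0,1)$ variables. We will use two elementary facts.

First, the derivative of $s\mapsto\log(s^2+t^2)$ is at most $1/t$. Mirsky's inequality for singular values therefore gives
\begin{equation}\label{lip}
|\Psi_t(Y)-\Psi_t(Y')|\le\frac{\sqrt n}{t}\|Y-Y'\|_F .
\end{equation}

Second, $\det(YY^\dagger+t^2I)$ is a sum of squared moduli of minors of $Y$, with nonnegative weights. Since $B_k$ has rank one, each minor of $M+\sum_k\zeta_kB_k$ is affine in each $\zeta_k$ and has total degree at most $n$. Hence, for any matrix $M$ and any $t\ge0$,
\begin{equation}\label{multiaffine}
\exp\Psi_t\Big(M+\sum_k\zeta_kB_k\Big)=\|f(\zeta)\|^2,\qquad
f(\zeta)=\sum_{|S|\le n}f_S\prod_{k\in S}\zeta_k,
\end{equation}
for some vectors $f_S$. For independent centered weights of unit variance these monomials are orthonormal. The mean of (\ref{multiaffine}) is then $\sum_S\|f_S\|^2$, whatever the law of the weights. In particular, $Z_z(t)$ may be computed with Gaussian weights.

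\subsection{The Upper Bound}

Let $H$ be the Hermitian $2n\times2n$ matrix with zero diagonal blocks and off-diagonal blocks $X-z$ and $(X-z)^\dagger$. Let $H_{\rm free}$ be its free counterpart. For a Hermitian Gaussian matrix and $y>0$, \cite[Theorem 2.8]{BBvH} states that
\[
\big\|\E(iy-H)^{-1}-({\rm id}\otimes\tau)(iy-H_{\rm free})^{-1}\big\|
\le\|\E(H-\E H)^2\|\,\|{\rm Cov}(H)\|\,y^{-5}.
\]
In our case the right side is at most $Kv^2y^{-5}$. We have $\partial_y\Psi_y(X-z)=-\operatorname{Im}\Tr(iy-H)^{-1}$, and similarly for $\F_z$. Moreover, $\E\Psi_y(X-z)-\F_z(y)\to0$ as $y\to\infty$. Integrating over $y\ge t$ yields
\[
\E\Psi_t(X-z)\le\F_z(t)+\frac{Knv^2}{2t^4}.
\]
By (\ref{vdef}) and (\ref{lip}), $\Psi_t(X-z)$ is a $(v\sqrt n/t)$-Lipschitz function of the weights. Gaussian concentration gives $\log Z_z(t)\le\E\Psi_t(X-z)+nv^2/(4t^2)$, and the upper bound follows.

\subsection{The Lower Bound}

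Fix a matrix $M$ and $t>0$. For $a,b\in\mathbb C^N$ define
\begin{equation}\label{hdef}
h(a,b)=\det\begin{pmatrix}P&M\\-M^\dagger&Q\end{pmatrix},\quad
P=tI+\sum_ka_ku_ku_k^\dagger,\quad Q=tI+\sum_kb_kw_kw_k^\dagger .
\end{equation}
This polynomial is affine in each variable. Let $h_S$ be its coefficient of $\prod_{k\in S}a_kb_k$.

\begin{lemma}\label{lem:expand}
All coefficients of $h$ are nonnegative. For $s_1,\ldots,s_N\ge0$,
\begin{equation}\label{expand}
\E\exp\Psi_t\Big(M+\sum_k\sqrt{s_k}\,g_kB_k\Big)
=\sum_Sh_S\prod_{k\in S}s_k
\le\exp\Big(\Psi_t(M)+t^{-2}\sum_ks_k\|B_k\|_F^2\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\mathbf M$ be the block matrix in (\ref{hdef}) at $a=b=0$, so that $\det\mathbf M=e^{\Psi_t(M)}$. Let $\mathbf W$ be the block diagonal matrix with blocks $(u_1,\ldots,u_N)$ and $(w_1,\ldots,w_N)$, and put $\mathbf K=\mathbf W^\dagger\mathbf M^{-1}\mathbf W$. Then
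\[
h(a,b)=\det\mathbf M\,\det\big(I+\mathbf K\,{\rm diag}(a,b)\big),
\]
so the coefficients of $h/\det\mathbf M$ are the principal minors of $\mathbf K$.

Since $\mathbf M-tI$ is skew-Hermitian, we have $\|\mathbf M^{-1}\|\le1/t$ and $\mathbf K+\mathbf K^\dagger\ge0$. Also, $\mathbf K^\dagger$ is obtained by conjugating $\mathbf K$ with ${\rm diag}(I,-I)$. For each principal submatrix $\mathbf K'$, the polynomial $\det(\mathbf K'+xI)$ is therefore real, and has no zeros with $x>0$. Thus $\det\mathbf K'\ge0$. Hadamard's inequality and the norm bound give
\begin{equation}\label{hadamard}
h_S\le\det\mathbf M\prod_{k\in S}\frac{\|u_k\|^2\|w_k\|^2}{t^2}.
\end{equation}

With $\Xi={\rm diag}(\sqrt{s_k}g_k)$, the random variable on the left of (\ref{expand}) equals
\[
\det\mathbf M\,\det(I+\mathbf K\mathbf J),\qquad
\mathbf J=\begin{pmatrix}0&\Xi\\-\Xi^\dagger&0\end{pmatrix}.
\]
Expand this in principal minors of $\mathbf K\mathbf J$. The minor on a given index set is a constant times a monomial, which contains $\bar g_k$ if index $k$ is present and $g_k$ if index $N+k$ is present. Its mean vanishes unless the set has the form $S\cup(N+S)$. In that case it is the corresponding principal minor of $\mathbf K$ multiplied by $\prod_{k\in S}s_k|g_k|^2$. This proves the equality in (\ref{expand}). The inequality follows from (\ref{hadamard}).
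\end{IEEEproof}

A polynomial is \emph{stable} if it has no zeros when all variables lie in the open upper half-plane. We also count the zero polynomial as stable. We require the following standard facts (see \cite{Wagner}).
\begin{enumerate}
\item The polynomial $\det(H_0+\sum_jx_jH_j)$ is real and stable if $H_0$ is Hermitian and $H_j\ge0$.
\item Stability is preserved when a variable is given a real value.
\item If $F_0+yF_1$ is stable and affine in $x$, where $F_0,F_1$ do not involve $y$, then $F_0-\partial_xF_1$ is stable. This is the Lieb--Sokal lemma.
\item A real stable polynomial $c_{00}+c_{10}x+c_{01}y+c_{11}xy$ satisfies $c_{10}c_{01}\ge c_{00}c_{11}$.
\end{enumerate}

The next lemma is a form of the inequality of Anari and Oveis Gharan \cite{AOG}. We include its proof for completeness.

\begin{lemma}\label{lem:capacity}
For all $\alpha_1,\ldots,\alpha_N>0$,
\begin{equation}\label{capacity}
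\sum_Sh_S\ \ge\ \prod_k\Big(\frac{\alpha_k}{e}\Big)^{\alpha_k}\ \inf_{a,b>0}\frac{h(a,b)}{\prod_k(a_kb_k)^{\alpha_k}} .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Changing the sign of the second block row in (\ref{hdef}) and using 1), we see that $h(a,-b)$ is stable. Write
\[
h=h_{00}+a_1h_{10}+b_1h_{01}+a_1b_1h_{11},\qquad \tilde h=h_{00}+h_{11}.
\]
The polynomial $\tilde h$ has nonnegative coefficients. By 3) and 2), it is again stable after the signs of the $b$ variables are changed.

Give positive values to all variables other than $a_1,b_1$. Facts 2) and 4) imply $h_{10}h_{01}\le h_{00}h_{11}$. Consequently,
\[
\inf_{a_1b_1=\alpha_1}h
=h_{00}+2\sqrt{\alpha_1h_{10}h_{01}}+\alpha_1h_{11}
\le\big(\sqrt{h_{00}}+\sqrt{\alpha_1h_{11}}\big)^2
\le e^{\alpha_1}\tilde h ,
\]
where the infimum is over positive values, and the last step uses the Cauchy--Schwarz inequality. It follows that
\[
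\tilde h\ge\Big(\frac{\alpha_1}{e}\Big)^{\alpha_1}\inf_{a_1,b_1>0}\frac{h}{(a_1b_1)^{\alpha_1}} .
\]
Repeating this for $k=2,\ldots,N$ leaves the constant $\sum_Sh_S$, and proves (\ref{capacity}).
\end{IEEEproof}

We now take $M=A-z$ and choose the exponents $\alpha_k$. Put $Y=\Xf-z$ and
\[
R_1=t({\rm id}\otimes\tau)(YY^\dagger+t^2)^{-1},\qquad
R_2=t({\rm id}\otimes\tau)(Y^\dagger Y+t^2)^{-1}.
\]
These matrices are positive definite and smooth in $t$. They satisfy
\begin{equation}\label{traces}
\Tr R_1=\Tr R_2=\tfrac12\F_z'(t).
\end{equation}
The matrix $G=({\rm id}\otimes\tau)(H_{\rm free}-it)^{-1}$ has diagonal blocks $iR_1$ and $iR_2$. It solves the matrix Dyson equation \cite{HT}
\[
G^{-1}=\E H-itI-\E\big[(H-\E H)G(H-\E H)\big],
\]
where $H$ has the weights $g_k$. For our coefficients, this equation gives
\begin{equation}\label{dyson}
\begin{gathered}
R_1=(P+MQ^{-1}M^\dagger)^{-1},\qquad R_2=(Q+M^\dagger P^{-1}M)^{-1},\\
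a_k=w_k^\dagger R_2w_k,\qquad b_k=u_k^\dagger R_1u_k,
\end{gathered}
\end{equation}
with $P,Q$ as in (\ref{hdef}). At this positive point $(a,b)$, we therefore have
\begin{equation}\label{stationary}
\partial_{a_k}\log h=b_k,\qquad\partial_{b_k}\log h=a_k .
\end{equation}

We claim that
\begin{equation}\label{energy}
\F_z(t)=\log h(a,b)-\sum_ka_kb_k .
\end{equation}
Formulas of this type are known (see e.g.\ \cite{HLN,Kargin}). To verify (\ref{energy}), note that by (\ref{stationary}) the total $t$-derivative of the right side equals its partial derivative, which is $\Tr R_1+\Tr R_2=\F_z'(t)$. Both sides are $2n\log t+o(1)$ as $t\to\infty$, so they are equal.

Finally, let $\alpha_k=a_kb_k$. Since its coefficients are nonnegative, $\log h$ is convex in the logarithms of the variables. By (\ref{stationary}), the infimum in (\ref{capacity}) is attained at the point (\ref{dyson}). Lemmas~\ref{lem:expand} and~\ref{lem:capacity} now give
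\[
Z_z(t)=\sum_Sh_S\ge h(a,b)\exp\Big(-\sum_ka_kb_k\Big)=e^{\F_z(t)} .
\]
The case $t=0$ follows by taking limits.

\section{Proof of Theorem \ref{thm:quenched}}\label{app:quenched}

We require the following lemma, which bounds the loss from revealing one weight.

\begin{lemma}\label{lem:step}
Let $\xi$ satisfy (\ref{weights}), and let $f_0,f_1$ be vectors with $\|f_0\|^2+\|f_1\|^2=1$. Put $p=\|f_1\|^2$ and $q=|\langle f_0,f_1\rangle|$. Then
\begin{equation}\label{step}
-\E\log\|f_0+\xi f_1\|^2\le C_0\big(q^2+p^{5/4}\big)\le2C_0p ,
\end{equation}
where $C_0\ge1$ depends only on $K$.
\end{lemma}
\begin{IEEEproof}
We may assume $p>0$. Let $R=\|f_0+\xi f_1\|^2$. Since $\E R=1$, the left side of (\ref{step}) is $\E(R-1-\log R)$. We have
\[
|R-1|\le2q|\xi|+p(1+|\xi|^2).
\]
For $R\ge1/2$, the quantity $R-1-\log R$ is at most a constant times $\min(|R-1|^2,|R-1|^{3/2})$. This event therefore contributes $O(q^2+p^{3/2})$.

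For $R<1/2$ we use $R-1-\log R\le-\log R$. The inequality $\sqrt R\ge\sqrt{1-p}-|\xi|\sqrt p$ and the third moment bound give $\Pr(R<1/2)\le C'p^{3/2}$, with $C'=C'(K)$. Projecting onto $f_1$ shows that $R\ge p|\xi-\zeta|^2$ for a fixed $\zeta\in\mathbb C$. By (\ref{weights}), the remaining contribution is at most
\[
\int_0^\infty\min\big(C'p^{3/2},\,Kp^{-1/2}e^{-s/2}\big)\,{\rm d}s
=O\big(p^{3/2}\log(e/p)\big)=O(p^{5/4}).
\]
The second inequality in (\ref{step}) holds because $q^2\le p\le1$.
\end{IEEEproof}

We fix $z$ and $t\ge0$, omit the subscript $z$, and write $\Lambda_1=\Lambda+2K$. For $v^{1/3}\le\eta\le1$, Theorem~\ref{thm:annealed} and (\ref{regular}) give
\[
\F(0)\le\log Z(0)\le\log Z(\eta)\le\F(0)+\Lambda_1\eta n .
\]
Here $\F(0)$ is finite by (\ref{regular}). Both $\F$ and $Z$ are nondecreasing. Hence, for the same range of $\eta$,
\begin{equation}\label{gap}
\log Z(t\vee\eta)-\log Z(t)\le\Lambda_1\eta n,
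\end{equation}
where $t\vee\eta=\max(t,\eta)$. Taking $\eta=v^{1/3}$ when $t<v^{1/3}$, and using (\ref{annealed}) directly otherwise, we also obtain
\begin{equation}\label{annealeduniform}
0\le\log Z(t)-\F(t)\le\Lambda_1v^{1/3}n .
\end{equation}

\subsection{Revealing the Weights}

Reveal the weights in a uniformly random order, independent of their values. When $m$ weights remain, let $T_m$ be their index set, and let $\mathcal G_m$ be the $\sigma$-field generated by the indices and values revealed so far. Define
\[
Z_m(y)=\E\big[\exp\Psi_y(X-z)\,\big|\,\mathcal G_m\big],\qquad
\ell_m=\log Z(t)-\E\log Z_m(t).
\]
Then $\ell_N=0$, and our aim is to bound $\ell_0=\log Z(t)-\E\Psi_t(X-z)$.

Condition on $\mathcal G_m$, and let $M_m=A-z+\sum_{k\notin T_m}\xi_kB_k$. Let $f$ be the polynomial (\ref{multiaffine}) for $M=M_m$, in the variables indexed by $T_m$. We regard $f=f(g)$ as a vector in Gaussian $L^2$, with squared norm $Z_m(t)$. For $k\in T_m$, write $f=f_{k,0}+g_kf_{k,1}$, where neither $f_{k,0}$ nor $f_{k,1}$ involves $g_k$. Put
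\begin{equation}\label{pq}
p_k=\frac{\|f_{k,1}\|_{L^2}^2}{Z_m(t)}=\frac{\sum_{S\ni k}\|f_S\|^2}{\sum_S\|f_S\|^2},\qquad
q_k=\frac{|\langle f_{k,0},f_{k,1}\rangle_{L^2}|}{Z_m(t)} .
\end{equation}
Since $f$ has degree at most $n$, we have $\sum_kp_k\le n$.

If $\xi_k$ is revealed next, then $Z_{m-1}(t)=\|f_{k,0}+\xi_kf_{k,1}\|_{L^2}^2$. Lemma~\ref{lem:step} and Jensen's inequality therefore give
\begin{equation}\label{increment}
0\le\ell_{m-1}-\ell_m\le\frac{C_0}{m}\,\E\sum_{k\in T_m}\big(q_k^2+p_k^{5/4}\big)
\le\frac{2C_0}{m}\,\E\sum_{k\in T_m}p_k .
\end{equation}
By induction, all $\ell_m$ are finite and all $Z_m(t)$ are almost surely positive.

We will bound these sums in terms of
\[
\Delta_m(\eta)=\log Z_m(t\vee\eta)-\log Z_m(t),\qquad v^{1/3}\le\eta\le1 .
\]
Since $\E Z_m(y)=Z(y)$, Jensen's inequality and (\ref{gap}) yield
\begin{equation}\label{deficit}
\E\Delta_m(\eta)\le\ell_m+\Lambda_1\eta n .
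\end{equation}

\begin{lemma}\label{lem:sums}
For every $J\subset T_m$ and $L>1$,
\begin{align}
\sum_{k\in T_m}q_k^2&\le2\Delta_m(\eta)+\frac{nv^2}{\eta^2},\label{qsum}\\
(\log L)\sum_{k\in J}p_k&\le\Delta_m(\eta)+\frac{L}{\eta^2}\sum_{k\in J}\|B_k\|_F^2 .\label{psum}
\end{align}
\end{lemma}
\begin{IEEEproof}
All expectations in this proof are over Gaussian variables, with $\mathcal G_m$ fixed.

For (\ref{qsum}) we shift the means of the remaining weights. Let $\E_*$ denote expectation with respect to the Gaussian measure multiplied by $\|f(g)\|^2/Z_m(t)$, and put $\gamma=\E_*g$. Expanding $\|f_{k,0}+g_kf_{k,1}\|^2$ shows that $|\gamma_k|=q_k$. A change of variables and Jensen's inequality give
\[
\E\|f(g+\gamma)\|^2=Z_m(t)\,\E_*e^{2\operatorname{Re}\gamma^\dagger g-\|\gamma\|^2}\ge Z_m(t)\,e^{\|\gamma\|^2}.
\]
On the other hand, $\Psi_t\le\Psi_{t\vee\eta}$, so (\ref{vdef}) and (\ref{lip}) give
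\[
\E\|f(g+\gamma)\|^2\le Z_m(t\vee\eta)\,e^{\sqrt n\,v\|\gamma\|/\eta}.
\]
Hence
\[
\|\gamma\|^2\le\Delta_m(\eta)+\frac{\sqrt n\,v\|\gamma\|}{\eta}
\le\Delta_m(\eta)+\frac{\|\gamma\|^2}{2}+\frac{nv^2}{2\eta^2},
\]
which proves (\ref{qsum}).

For (\ref{psum}) we multiply the variances of the weights in $J$ by $L$. By (\ref{pq}) and Jensen's inequality, the mean of $\|f\|^2$ becomes
\[
\sum_SL^{|S\cap J|}\|f_S\|^2\ge Z_m(t)\,L^{\sum_{k\in J}p_k}.
\]
The same change is produced by adding independent Gaussian weights of variance $L-1$ on $J$. Replace $t$ by $t\vee\eta$, and average over the added weights first using Lemma~\ref{lem:expand}. This bounds the mean from above by
\[
Z_m(t\vee\eta)\exp\Big(L\eta^{-2}\sum_{k\in J}\|B_k\|_F^2\Big).
\]
Comparing the two bounds gives (\ref{psum}).
\end{IEEEproof}

We solve the resulting recursion in two ranges. Set
\[
\beta=3C_0,\qquad\varepsilon=v^{1/4},\qquad
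\theta=\tfrac12\varepsilon^{1/(\beta+1)},\qquad m_0=\lfloor\theta N\rfloor .
\]

\subsection{The Range $m>m_0$}

Take $\eta=v^{1/3}$, $L=e$ and $J=\{k\in T_m:p_k>v\}$. We have $|J|\le n/v$, and $\|B_k\|_F\le v$ by (\ref{vdef}). Therefore (\ref{psum}) gives
\[
\sum_{k\in J}p_k\le\Delta_m(\eta)+env^{1/3}.
\]
Outside $J$ we have $p_k^{5/4}\le\varepsilon p_k$. Together with (\ref{qsum}), this shows that
\[
\sum_{k\in T_m}\big(q_k^2+p_k^{5/4}\big)\le3\Delta_m(\eta)+5\varepsilon n .
\]
Substituting into (\ref{increment}), and using (\ref{deficit}) and $\Lambda_1\ge2$, we obtain
\[
\ell_{m-1}-\ell_m\le\frac{\beta}{m}\big(\ell_m+2\Lambda_1\varepsilon n\big).
\]
Since $\ell_N=0$ and $\sum_{m_0<m\le N}1/m\le1+\log(1/\theta)$, iteration gives
\begin{equation}\label{first}
\ell_{m_0}\le2\Lambda_1\varepsilon n\,(e/\theta)^\beta=4(2e)^\beta\Lambda_1\theta n .
\end{equation}

\subsection{The Range $m\le m_0$}

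Now take
\[
\eta=(2\theta)^{1/6}=v^{c},\qquad c=\frac1{24(\beta+1)},
\]
so that $v^{1/3}\le\eta\le1$. For $1\le m\le m_0$, we apply (\ref{psum}) with $J=T_m$ and $L=\sqrt{N/m}$. The set $T_m$ is uniformly distributed, so (\ref{power}) gives
\[
\E\sum_{k\in T_m}\|B_k\|_F^2\le\frac{Knm}{N}.
\]
Since $\sqrt{m/N}\le\eta^3$, it follows from (\ref{deficit}) that
\[
\E\sum_{k\in T_m}p_k\le\frac{2(\ell_m+2\Lambda_1\eta n)}{\log(N/m)} .
\]
The last bound in (\ref{increment}) now yields
\begin{equation}\label{second}
\ell_{m-1}-\ell_m\le\frac{4C_0}{m\log(N/m)}\big(\ell_m+2\Lambda_1\eta n\big).
\end{equation}
For $j\ge1$, the integers with $2^{-j-1}N<m\le2^{-j}N$ contribute at most $1/(j\log2)$ to the sum of $1/(m\log(N/m))$. The sum over $1\le m\le N/2$ is therefore $O(1+\log\log(N+2))$. Iterating (\ref{second}), and using (\ref{first}) and $\theta\le\eta$, we find that
\begin{equation}\label{total}
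\ell_0\le C_1\Lambda_1\,n\,v^c\log^{C_1}(N+2),
\end{equation}
where $C_1$ depends only on $K$.

Finally, let $D=\Psi_t(X-z)-\log Z(t)$. We have $\E e^D=1$, so $\E\max(D,0)\le1$. Also $\E D=-\ell_0$. Hence $\E|D|\le2+\ell_0$. The result follows from (\ref{annealeduniform}) and (\ref{total}), since none of the constants depends on $t$.

\section{Proof of Theorem \ref{thm:regular}}\label{app:regular}

Suppose that the model is $\kappa$-flat, and let $r=n^{-1}\Tr R_1=n^{-1}\Tr R_2$. Applying (\ref{flat}) to the eigenvectors of $R_2$, we see that the matrix $P$ in (\ref{dyson}) satisfies
\[
P=tI+\sum_kB_kR_2B_k^\dagger\ge\kappa rI .
\]
Since $R_1\le P^{-1}$, it follows that $r\le1/(\kappa r)$. By (\ref{traces}), we obtain $\F_z'(t)=2nr\le2n/\sqrt\kappa$.

Now suppose that the model is isotropic. By the free Wick formula \cite{NicaSpeicher}, the normalized trace of a word in $\Xf$ and $\Xf^\dagger$ is a sum over noncrossing pairings, in which each $\Xf$ is paired with an $\Xf^\dagger$. Every such pairing contains an adjacent pair. Summing over the index of this pair gives $\sum_kB_kB_k^\dagger=I$ or $\sum_kB_k^\dagger B_k=I$. By induction each pairing contributes one, so $\Xf$ has the $*$-moments of a standard circular element. Consequently $\F_z/n$ is the same as for the scalar model $n=N=1$, $A=0$, $B_1=1$. That model is $1$-flat, and the first part of the proof applies.

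\end{document}
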